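\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,natbib}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}

\def\maxt{\textsc{maxt}}
\def\P{{\rm pr}}
\def\vol{{\rm vol}}
\def\bP{\bar{\Phi}}

\title{\Large\bf Directional errors of the step-down maxT method\\ under arbitrary correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Abstract:
The step-down \maxt\ method gains power by using the correlations among test statistics.
When it rejects a two-sided hypothesis, the user also reports the sign of the effect, and control of the family-wise error rate does not cover a wrong sign.
Whether stepwise tests control such errors is an old question, settled for independent Gaussian statistics in 1980.
We study it for Gaussian statistics with an arbitrary correlation matrix.
We prove that the probability of any false rejection or wrong sign is at most $\alpha\{1+o(1)\}$ as the level $\alpha$ decreases or the effective number of true null hypotheses increases, uniformly in the number of tests, the correlations and the means.
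We also show that the exact bound $\alpha$ is false in general, by a counterexample at levels close to one.
The exact bound does hold at every level when the inverse correlation matrix is diagonally dominant, which covers the balanced step-down Dunnett test, and a modification of the rejection limits makes it hold for every correlation matrix.
The positive results carry over asymptotically to the method based on spurious correlations.

\section{Introduction}\label{sec1}

Let $(X_1,X_2)$ be Gaussian with means $(\theta_1,\theta_2)$, unit variances and correlation $\rho$, and let us test $\theta_1=0$ and $\theta_2=0$ against two-sided alternatives.
Let $c_1$ and $c_2$ be the upper $\alpha$ points of $|X_1|$ and $\max(|X_1|,|X_2|)$ when both means vanish.
The step-down \maxt\ method compares the larger absolute value with $c_2$ and, if it rejects, compares the smaller one with $c_1$.
After rejecting $\theta_j=0$, we declare that $\theta_j$ has the sign of $X_j$.

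Suppose that $\theta_1=0$ and $\theta_2>0$.
The probability of rejecting the first hypothesis is at most $\alpha$, and it approaches $\alpha$ as $\theta_2$ grows.
However, we may also declare that $\theta_2$ is negative, and the usual argument reserves nothing for this second error.

In this example the two errors together have probability at most $\alpha$, for the following reason.
Write $X_2=\rho X_1+\theta_2+R(1)$, where $R$ is a Brownian motion with variance rate $1-\rho^2$, independent of $X_1$.
There are two cases.
(a) If $\theta_2+R$ stays positive until time $1$, then $X_2>\rho X_1$, and $|X_1|\le c_1$ excludes both errors.
(b) If it first reaches zero at a time $\tau<1$, then $X_2=\rho X_1+(1-\tau)^{1/2}R'$ for a fresh copy $R'$ of $R(1)$.
Thus $X_2$ lies between $\rho X_1$ and $X_2'=\rho X_1+R'$.
The pair $(X_1,X_2')$ has the null distribution, and if it falls in $[-c_2,c_2]^2$, nothing is rejected.
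In each case, the conditional probability of no error is at least $1-\alpha$.

This argument uses $|\rho X_1|\le|X_1|$, and its analogue can fail for three statistics.
If $X_1$ and $X_2$ are independent null statistics and $X_3=\theta_3+(X_1+X_2)/\sqrt2$, the regression of $X_3-\theta_3$ on $(X_1,X_2)$ can exceed $\max(|X_1|,|X_2|)$.
Section \ref{sec2} treats general correlations by a different argument.
It shows that the error rate can exceed $\alpha$, but that the relative excess vanishes uniformly for small levels and for large testing problems.
Section \ref{sec3} develops the Brownian argument into exact results.
Section \ref{sec4} applies the theory to estimated correlations and states what remains open.

The step-down \maxt\ method is a standard multiplicity adjustment for correlated tests (\citealt{WesYou93}, \citealt{RomWol05}, \citealt{DudLaa07}), and it contains the step-down version of the test of \cite{Dun55}.
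\cite{NinKST16} increased its power by using spurious correlations, which need to be consistent only under the corresponding null hypotheses.
These gains all come from calibrating the test for the true null hypotheses alone, whereas a wrong sign occurs at a false null hypothesis.

\cite{Sha80} proved directional control of step-down tests for independent statistics under a condition satisfied by the Gaussian distribution, and gave a counterexample for the Cauchy distribution.
\cite{Liu97} and \cite{Fin99} extended her result to step-up and other closed tests, and \cite{Fin99} also treated conditionally independent $t$-statistics and certain procedures based on $F$-tests.
\cite{BauHHS86} and \cite{GuoRom15} obtained control under dependence for procedures designed for that purpose.
The numerical study of \cite{WesBT13} found no excess in typical applications, but found one for closed tests of nearly collinear regression functions.
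We know of no earlier sharp bound or counterexample for the Gaussian \maxt\ method with general correlations.
That correlated two-sided Gaussian tests can defeat a widely believed error bound was recently shown, for the false discovery rate, by \cite{Dob26}.

\section{General theory}\label{sec2}

Let $X=\theta+Z$ with $Z\sim{\rm N}_p(0,\Sigma)$, where $\Sigma$ is a correlation matrix.
It may be singular, as it is for all pairwise comparisons.
For a nonempty $S\subset\{1,\ldots,p\}$, define $M_S$ and the rejection limit $c_S$ by
\begin{align}
M_S=\max_{j\in S}|Z_j|,\qquad \P(M_S>c_S)=\alpha,
\label{limit}
\end{align}
and put $M_\emptyset=c_\emptyset=0$.
The method starts from $S=\{1,\ldots,p\}$.
It rejects $\theta_j=0$ for every $j\in S$ with $|X_j|>c_S$, removes these indices from $S$, and repeats until nothing more is removed.

We say that an \emph{error} occurs if $\theta_jX_j\le0$ for some rejected $j$.
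This covers both false rejections and wrong signs, and we denote its probability by $e(\theta,\Sigma,\alpha)$.
Let $\bP$ be the standard Gaussian tail function, let $\bP(z_a)=a$, and put
\begin{align*}
T=\{j\ |\ \theta_j=0\},\qquad c_0=\max(c_T,z_{\alpha/2}).
\end{align*}
When $T$ is nonempty, $c_0$ is the limit that we would use if the true null hypotheses were known.
Our main result is the following (see the Appendix for all proofs).

\begin{theo}\label{th1}
There is an absolute constant $C$ such that, for all $p$, $\Sigma$, $\theta$ and $0<\alpha\le1/2$,
\begin{align}
e(\theta,\Sigma,\alpha)&\le\alpha+C\exp(-c_0^2/C),\label{main1}\\
e(\theta,\Sigma,\alpha)&\le\alpha\,(1+Cc_0^{-1/80}).\label{main2}
\end{align}
\end{theo}

Since $e(0,\Sigma,\alpha)=\alpha$, the leading term is sharp, and \eqref{main2} gives
\begin{align*}
\lim_{\alpha\to0}\ \sup_{p,\Sigma,\theta}\ e(\theta,\Sigma,\alpha)/\alpha=1.
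\end{align*}
The bound \eqref{main1} is meant for a fixed level such as $5\%$.
Suppose that some $k$ of the null statistics have pairwise correlations at most a fixed $\rho<1$.
Then $c_0^2$ grows at least in proportion to $\log k$ by Sudakov's inequality, and so any excess over $\alpha$ decays like a power of $k$.
No condition is placed on the number of false null hypotheses, on the sizes of their effects, or on their correlations with the other statistics.

A union bound over the statistics cannot give such a result, because $c_S$ may stay bounded while $S$ grows.
The proof instead compares different samples that lead to errors.
If such samples were too common, then the statistics retained at one of them would exceed their rejection limit too often on fresh noise, contradicting \eqref{limit}.

It is natural to expect that the exact bound $\alpha$ holds for every $\Sigma$ and every level, as it does under independence.
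This is false.

\begin{theo}\label{th2}
There is $\alpha_1<1$ such that, for every $\alpha\in(\alpha_1,1)$, we have $e(\theta,\Sigma,\alpha)>\alpha$ for some $p$, some positive-definite $\Sigma$, and some $\theta$ with exactly one nonzero component.
\end{theo}

Such levels are not used in practice.
The theorem shows that any exact result for the method must restrict either the level or the correlation matrix.

\section{Proposal for exact control}\label{sec3}

The example in Section \ref{sec1} suggests that the regressions of the statistics should be included in the maximum.
Define
\begin{align*}
\tilde M_S=\max_{U\subset S}\ \max_{1\le j\le p}|E(Z_j\mid Z_U)|,
\end{align*}
where $Z_U=(Z_i)_{i\in U}$.
Then $\tilde M_S\ge M_S$.
We call a family of limits \emph{monotone} if $c_\emptyset=0$ and $c_S\le c_{S'}$ whenever $S\subset S'$.

\begin{theo}\label{th3}
For all $\Sigma$ and $\theta$, there are nonnegative weights $\pi_S$ $(S\supset T)$, summing to one, such that the step-down method with any monotone limits satisfies
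\begin{align*}
\P(\mbox{no error})\ge\sum_{S\supset T}\pi_S\,\P(\tilde M_S\le c_S).
\end{align*}
The weights do not depend on the limits.
\end{theo}

When an exact guarantee is required, we therefore propose taking $c_S$ to be the upper $\alpha$ point of $\tilde M_S$.
The error rate is then at most $\alpha$ for every $\Sigma$, $\theta$ and $\alpha$.
These limits can be larger and harder to compute than \eqref{limit}, but in the following case they are the same.

\begin{coro}\label{co1}
Suppose that $\Sigma^{-1}=(\lambda_{jk})$ satisfies $\lambda_{jj}\ge\sum_{k\ne j}|\lambda_{jk}|$ for every $j$.
Then $\tilde M_S=M_S$ for every $S$, and the unmodified method satisfies $e(\theta,\Sigma,\alpha)\le\alpha$ for all $\theta$ and $\alpha$.
The same bound holds for the $t$-statistics $X_j/\hat\sigma$, where $\hat\sigma>0$ is a common scale estimate independent of $X$ and $c_S$ is the upper $\alpha$ point of $M_S/\hat\sigma$.
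\end{coro}

The condition says that, in the regression of each statistic on all the others, the absolute values of the coefficients sum to at most one.
For a uniform correlation $\rho\ge0$, this sum is $(p-1)\rho/\{1+(p-2)\rho\}\le1$.
Hence the step-down Dunnett test controls directional errors exactly in finite Gaussian samples with a common variance, for any number of equally sized case groups and any size of the control group.
For a Gaussian Markov chain, a common model in genome scans, the sum is $(|a|+|b|)/(1+|ab|)\le1$, where $a$ and $b$ are the correlations with the two neighbours.
Block-diagonal matrices built from these examples also qualify, including those in the simulations of \cite{NinKST16}.

\section{Application to spurious correlation}\label{sec4}

Let us return to the model of \citet[Section 2]{NinKST16}, in which several multivariate case groups are compared with a control group by two-sided approximate $t$-statistics.
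We fix the number of tests and the centred distribution of each group, assuming only finite positive variances.
The group sizes grow in fixed proportions with total $n$, and $\Sigma$ denotes the asymptotic null correlation matrix of the statistics.
The limits \eqref{limit} are computed from an estimated correlation matrix, for which we need one property:
\begin{itemize}
\item[(C)] the $(j,k)$ entry is consistent along every sequence of means for which the $j$-th and $k$-th mean differences are $O(n^{-1/2})$.
\end{itemize}

The conventional estimator satisfies (C).
A spurious covariance centres a case group and the control group at their pooled mean.
Along the sequences in (C), it differs from the conventional covariance by $O_p(n^{-1})$, since the additional term is a bounded multiple of the product of two sample mean differences.
Thus the spurious correlation satisfies (C).
So does the final proposal of \cite{NinKST16}, which takes a fixed affine combination of the two covariance estimates and then restores positive-definiteness while keeping each entry between the resulting correlation and the conventional one.

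\begin{coro}\label{co2}
Under {\rm (C)}, the step-down method satisfies
\begin{align*}
\limsup_{n\to\infty}\ \sup_{\rm means}\ \P(\mbox{error})\le\alpha\,(1+Cz_{\alpha/2}^{-1/80})
\end{align*}
for every $\Sigma$ and $\alpha\le1/2$.
If $\Sigma$ is as in Corollary \ref{co1}, the right side can be replaced by $\alpha$.
\end{coro}

The supremum is essential here, because wrong signs are asymptotically relevant only for effects that shrink with $n$.

We have not proved the exact inequality $e(\theta,\Sigma,\alpha)\le\alpha$ for the unmodified method at a conventional level and for every $\Sigma$, although we conjecture that it holds.
The constants in Theorem \ref{th1} are far from optimal, and they do not give a useful numerical bound at $\alpha=5\%$.

\section*{Appendix}

Changing the signs of some statistics affects neither the method nor the error event, and so we assume throughout that $\theta_j\ge0$ for all $j$.

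\begin{lemm}\label{le1}
Let the limits be monotone, and put
\begin{align*}
L_S=\{x\ |\ |x_j|\le c_S\ (j\in S),\ \ x_j\ge-c_S\ (1\le j\le p)\}.
\end{align*}
{\rm (i)} No error occurs if and only if $X\in\bigcup_{S\supset T}L_S$.
{\rm (ii)} If an error occurs, then $W>c_S$, where $W=\max\{|X_j|\ |\ \theta_jX_j\le0\}$ and $S=\{j\ |\ |X_j|\le W\}$.
\end{lemm}

\begin{proof}
Let $A$ be the set of indices that are never rejected.
Then $|X_j|\le c_A$ on $A$ and $|X_j|>c_A$ off $A$.
By monotonicity, $A$ contains every $S$ such that $|X_j|\le c_S$ on $S$.
If no error occurs, then $A\supset T$ and $X\in L_A$.
Conversely, if $X\in L_S$ with $S\supset T$, then $A\supset S$, and every rejected $X_j$ is positive because $|X_j|>c_S$ and $X_j\ge-c_S$.
This proves (i).
In (ii), $W\le c_S$ would give $S\subset A$, and $S$ contains every $j$ with $\theta_jX_j\le0$.
\end{proof}

\subsection*{Proof of Theorem \ref{th1}}

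Let $\gamma$ be the standard Gaussian measure, and let $G$ and $H$ be independent with law $\gamma$.
We use the Gaussian isoperimetric inequality (\citealt{Bor75}) in the following form: if $f$ is $1$-Lipschitz and $\gamma(f>y)\le\bP(z)$, then $\gamma(f>y+x)\le\bP(z+x)$ for $x\ge0$.
We also use the elementary bound
\begin{align}
\bP(z+x)\le\bP(z)\exp(-zx-x^2/2)\qquad(z,x\ge0).
\label{tail}
\end{align}
Step 2 finds near-maximizers by perturbing a Gaussian vector, a device familiar from \cite{Cha14}.
The counting in Step 3 is related to the tournament argument of \cite{BarCRT21}.

Since $2\bP(c_0)\le\alpha$, both assertions are trivial for bounded $c_0$ after enlarging $C$.
We therefore assume that $c_0$ exceeds a large absolute constant.
The value of $C$ may change from line to line.

\medskip\noindent\emph{Step 1: reduction.}
Write $-X_j=u_j\cdot G-\theta_j$ with unit vectors $u_j$.
For each $j\in T$, add one more index with vector $-u_j$ and mean parameter $0$.
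Define
\begin{align*}
W(g)&=\max_j(u_j\cdot g-\theta_j),\qquad
S(g)=\{j\ |\ u_j\cdot g-\theta_j\ge-W(g)\},\\
B(g,x)&=\Big\{h\ \Big|\ \max_{j\in S(g)}|u_j\cdot h|>W(g)+x\Big\}.
\end{align*}
Let $j(g)$ be the first index attaining $W(g)$, and let $\mathcal E$ be the set of $g$ that lead to an error.
On $\mathcal E$, the quantities $W(g)$ and $S(g)$ are those of Lemma \ref{le1}(ii), apart from the duplicated indices.
As $S(g)$ is nonempty and contains $T$, we have $W(g)>c_0$ and $\gamma\{B(g,0)\}\le\alpha$.
Isoperimetry, \eqref{tail} and $z_\alpha\ge0$ now give
\begin{align}
\gamma\{B(g,x)\}\le\alpha\exp(-x^2/2)\qquad(g\in\mathcal E,\ x\ge0).
\label{calib}
\end{align}

Let $\mu$ be a median of $W(G)$, and put $w=\max(c_0,\mu-2c_0)$, so that $2\bP(w)\le\alpha$.
If $g\in\mathcal E$ and $|W(g)-\mu|\le2c_0$, then $w\le W(g)\le5w$.
For $\kappa\in(0,1/2]$, we split $\mathcal E\cap\{w\le W\le5w\}$ into the part $\mathcal E_0$ where $\theta_{j(g)}\le\kappa w$ and the remaining part $\mathcal E_1$.
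Since $W$ is $1$-Lipschitz, $\gamma(|W-\mu|>2c_0)\le2\bP(2c_0)$, and hence
\begin{align}
e(\theta,\Sigma,\alpha)\le\gamma(\mathcal E_0)+\gamma(\mathcal E_1)+\alpha\exp(-c_0^2).
\label{split}
\end{align}

\medskip\noindent\emph{Step 2: errors at large effects.}
With $\eta=\kappa^2/2500$, we prove that
\begin{align}
\gamma(\mathcal E_1)\le195\,\alpha\,\eta^{-4}\exp(-\eta^2w^2/12).
\label{large}
\end{align}
For $w\le y\le5w$ and $t\ge\kappa w$, consider the cell
\begin{align*}
A=\{g\in\mathcal E\ |\ y\le W(g)<y+\eta w,\ \ t\le\theta_{j(g)}<t+\eta w\}.
\end{align*}
Put $a=t/y$, $\xi=\min(a^2,a^{1/2})/100$ and $\tau=(1+2\xi)/(1+a)$.
Then $\xi\ge\eta$ and $\tau\le1$.
Moreover,
\begin{align}
(1-\eta)/\tau-a\tau\ge1+\xi.
\label{angle}
\end{align}
Indeed, for $a\le16$ the left side is at least
\begin{align*}
(1+a)(1-3\xi)-\frac{a}{1+a}-2\xi=1+\frac{a^2}{1+a}-(5+3a)\xi,
\end{align*}
and $(6+3a)\xi\le a^2/(1+a)$.
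For $a>16$ we have $1+2\xi\le0.27a^{1/2}$, and the left side is at least $2a^{1/2}$.

Choose $\phi\in(0,\pi/2]$ with $\tan(\phi/2)=\tau$, and define the independent standard Gaussian vectors
\begin{align*}
G'=G\cos\phi+H\sin\phi,\qquad H'=G\sin\phi-H\cos\phi.
\end{align*}
Since $\cos\phi\ge0$, the pair $(G,G')$ has the law of two conditionally independent and identically distributed vectors.
Therefore $\P(G\in A,G'\in A)\ge\gamma(A)^2$.
By exchangeability, the event
\begin{align*}
\Omega=\{G\in A,\ G'\in A,\ W(G')\ge W(G)\}
\end{align*}
has probability at least $\gamma(A)^2/2$.

On $\Omega$, put $j=j(G')$.
Then $u_j\cdot G\le u_j\cdot G'$ and $u_j\cdot G'\ge y+t$, so that
\begin{align*}
u_j\cdot H\ge\tau(y+t)=(1+2\xi)y>W(G)+\xi y.
\end{align*}
If $j\in S(G)$, it follows that $H\in B(G,\xi y)$.
Conditioning on $G$ and using \eqref{calib}, we see that this part of $\Omega$ has probability at most $\gamma(A)\alpha\exp(-\xi^2y^2/2)$.

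If $j\notin S(G)$, then $u_j\cdot G<t+\eta w-y$.
Using $G=G'\cos\phi+H'\sin\phi$, $\sin\phi\ge\tau$ and \eqref{angle}, we obtain
\begin{align*}
-u_j\cdot H'>\frac y\tau-t\tau-\frac{\eta w}{\sin\phi}\ge(1+\xi)y.
\end{align*}
The index $j$ is a function of $G'$, which is independent of $H'$.
Hence this part of $\Omega$ has probability at most $\gamma(A)\bP(y+\xi y)\le\gamma(A)(\alpha/2)\exp(-\xi^2y^2/2)$.
Combining the bounds on $\P(\Omega)$ gives
\begin{align*}
\gamma(A)\le3\alpha\exp(-\xi^2y^2/2).
\end{align*}

We have $\xi^2y^2\ge\eta^2w(w+t)/6$.
This follows from $\xi\ge\eta$ when $t\le5w$, and from $\xi^2y^2=ty/10^4$ otherwise.
The cells with $y=w+k\eta w\le5w$ and $t=\kappa w+l\eta w$ ($k,l=0,1,\ldots$) cover $\mathcal E_1$.
There are at most $5/\eta$ values of $k$, and $\sum_l\exp(-l\eta^3w^2/12)\le13\eta^{-3}$.
This proves \eqref{large}.

\medskip\noindent\emph{Step 3: a counting inequality.}
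Put $b=(1-\kappa)w$.
Let $A'\subset A\subset\mathcal E_0$ be such that $-A'$ and $A$ are disjoint.
Suppose that, for some $r>0$,
\begin{align}
\gamma\{g\in A\ |\ u_{j(h)}\cdot g<-b\}\le r\qquad(h\in A).
\label{conflict}
\end{align}
We claim that
\begin{align}
\gamma(A)+\gamma(A')\le\alpha+4\{r\gamma(A)\}^{1/2}.
\label{count}
\end{align}
Put $s=\{r\gamma(A)\}^{1/2}$.
The claim is trivial unless $0<s<\gamma(A)$.
Since $W(G)$ has no atoms, some set $A_*=A\cap\{W\le y\}$ has measure $s$.
For $g\in A_*$, let $N(g)=\{h\in A\ |\ u_{j(h)}\cdot g<-b\}$.
If $h\in A$ lies outside $A_*\cup N(g)$, then
\begin{align*}
u_{j(h)}\cdot g-\theta_{j(h)}\ge-w\ge-W(g),\qquad u_{j(h)}\cdot h\ge W(h)>W(g).
\end{align*}
Thus both $h$ and $-h$ belong to $B(g,0)$.
By \eqref{calib} and the disjointness of $A$ and $-A'$,
\begin{align*}
\alpha\ge\gamma(A)+\gamma(A')-2s-2\gamma\{N(g)\}.
\end{align*}
By \eqref{conflict} and Fubini's theorem, the average of $\gamma\{N(g)\}$ over $A_*$ is at most $r\gamma(A)/s=s$.
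This proves \eqref{count}.

Taking $\kappa=1/2$, $A=\mathcal E_0$, $A'=\emptyset$ and $r=\bP(w/2)$, we get $\gamma(\mathcal E_0)\le\alpha+4\exp(-w^2/16)$.
Together with \eqref{split} and \eqref{large}, this proves \eqref{main1}.

\medskip\noindent\emph{Step 4: heavy directions.}
For \eqref{main2}, we must allow a single half-space to carry a substantial part of the errors.
We now choose
\begin{align*}
\epsilon=w^{-1/40},\quad\psi=\epsilon^3,\quad\beta=\epsilon^5,\quad\lambda=\epsilon^9,\quad\kappa=\epsilon^{19},
\end{align*}
and put $b'=(1-\beta)w$ and $q=\alpha\exp(-\kappa w^2)$.
By \eqref{tail}, $\bP\{(1+\kappa)w\}\le q$, and $q/\alpha$ decays faster than any power of $\epsilon$.
Since $\eta^2w^2$ is a constant multiple of $w^{1/10}$, \eqref{large} gives $\gamma(\mathcal E_1)\le C\alpha\epsilon$.
It remains to show that $e_0=\gamma(\mathcal E_0)$ is at most $\alpha(1+C\epsilon^{1/2})$, and we may assume that $e_0>\alpha$.

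For unit vectors $u$ and $v$, we have $|u+v|^2=4-|u-v|^2$ and $|2u-v|^2=1+2|u-v|^2$.
Considering $(u+v)\cdot G$ and $(2u-v)\cdot G$, we obtain
\begin{align}
\P(u\cdot G>b,\ v\cdot G>b)&\le\bP\{b(1+\lambda^2/8)\}\le q&&(|u-v|\ge\lambda),\label{f1}\\
\P(u\cdot G>b',\ v\cdot G>b')&\le\bP\{b'(1+\epsilon^4/8)\}\le q&&(|u-v|\ge\epsilon^2),\label{f2}\\
\P(u\cdot G>b,\ v\cdot G\le b')&\le\bP\Big(\frac{2b-b'}{1+\lambda^2}\Big)\le q&&(|u-v|\le\lambda).\label{f3}
\end{align}

Call a unit vector $v$ \emph{heavy} if $\gamma\{g\in\mathcal E_0\ |\ |v\cdot g|>b\}>\epsilon e_0$.
If there is none, \eqref{count} with $A=\mathcal E_0$, $A'=\emptyset$ and $r=\epsilon e_0$ finishes the proof.
Otherwise $\bP(b)>\epsilon\alpha/2$, and \eqref{tail} gives
\begin{align}
\bP\{(1-\beta/2)w\}\ge\bP(b)\exp(\beta w^2/4)\ge2\alpha.
\label{heavy}
\end{align}

Let $v_1,\ldots,v_m$ be a maximal family of heavy vectors with $|v_k\pm v_l|\ge\lambda$ for $k\ne l$.
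Then $m\le2/\epsilon$.
Indeed, for $\lceil2/\epsilon\rceil$ such vectors, \eqref{f1} and the second Bonferroni inequality would give $e_0\ge2e_0-18q/\epsilon^2>e_0$.
By maximality, every heavy vector is within distance $\lambda$ of some $\pm v_k$.

With positive probability, a standard Gaussian vector $\zeta$ in the span of the $v_k$ satisfies $|\zeta|\le2m^{1/2}$ and $|\zeta\cdot v_k|\ge1/(4m)$ for all $k$.
Fix such a $\zeta$, and choose the signs of the $v_k$ so that $\zeta\cdot v_k>0$.
Then $|v_k+v_l|\ge1/(4m^{3/2})\ge\epsilon^2$ for all $k$ and $l$.
Put $\mathcal H=\bigcup_k\{g\ |\ v_k\cdot g>b'\}$.
By \eqref{f2}, and after reversing all the $v_k$ if necessary,
\begin{align}
\gamma\{\mathcal H\cap(-\mathcal H)\}\le m^2q,\qquad
\gamma(\mathcal E_0\cap\mathcal H)\ge\gamma\{\mathcal E_0\cap(-\mathcal H)\}.
\label{sides}
\end{align}

\medskip\noindent\emph{Step 5: errors caused by nearly parallel statistics.}
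For every unit vector $v$, we show that the set
\begin{align*}
D(v)=\{g\in\mathcal E_0\ |\ |u_{j(g)}-v|\le\lambda,\ v\cdot g\le b'\}
\end{align*}
has measure at most $2q$.
It suffices to bound the measure of $D=D(v)\cap\{v\cdot g\ge-(1+\kappa)w\}$ by $q$.

Let $J=\{j\ |\ |u_j-v|\le\lambda,\ \theta_j\le\kappa w\}$, which we may assume to be nonempty.
The function $Q(g)=\max_{j\in J}(u_j-v)\cdot g$ is $\lambda$-Lipschitz.
For $g\in D$,
\begin{align}
\beta w\le W(g)-b'\le Q(g)\le W(g)+\kappa w-v\cdot g\le7w.
\label{Qrange}
\end{align}
Now put $G'=\psi G+(1-\psi^2)^{1/2}H$, and let $k\in J$ be the first index attaining $Q(G')$.
Outside an event of probability at most $6\bP(2w)$,
\begin{align*}
Q(G')&\ge Q(G)-4\lambda w,\\
(u_k-v)\cdot G&\ge\psi Q(G')-2\lambda w,\\
(u_k-v)\cdot H&\ge(1-\psi^2)^{1/2}Q(G')-2\lambda w.
\end{align*}
The first inequality follows from the concentration of $Q$ about its median.
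The other two hold because $G-\psi G'$ and $H-(1-\psi^2)^{1/2}G'$ are independent of $G'$ and have covariance at most the identity.

Suppose that these three inequalities hold, that $G\in D$, and that $v\cdot H>(1-\beta/2)w$.
By \eqref{Qrange},
\begin{align*}
u_k\cdot G&\ge-(1+\kappa)w+(\psi\beta-6\lambda)w\ge-b,\\
u_k\cdot H&\ge W(G)+(\beta/2-7\psi^2-6\lambda)w>W(G).
\end{align*}
Hence $k\in S(G)$ and $H\in B(G,0)$.
From \eqref{calib} and \eqref{heavy}, we conclude that
\begin{align*}
2\alpha\gamma(D)\le\alpha\gamma(D)+6\bP(2w).
\end{align*}
Since $\bP(2w)\le\exp(-2w^2)$ and $\alpha\ge2\bP(w)\ge\exp(-2w^2/3)$, it follows that $\gamma(D)\le6\alpha\exp(-2w^2/3)\le q$.

\medskip\noindent\emph{Step 6: conclusion.}
Define
\begin{align*}
A=\{h\in\mathcal E_0\setminus(-\mathcal H)\ |\ |u_{j(h)}+v_k|>\lambda\ (1\le k\le m)\},\qquad A'=A\cap\mathcal H.
\end{align*}
Then $-A'\subset-\mathcal H$ is disjoint from $A$.
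Every point of $\mathcal E_0\setminus(-\mathcal H)$ outside $A$ belongs to some $D(-v_k)$.
Step 5 and \eqref{sides} therefore give
\begin{align*}
\gamma(A)+\gamma(A')\ge e_0-(m^2+4m)q.
\end{align*}

Let us verify \eqref{conflict} with $r=\epsilon e_0$.
It is immediate if $u_{j(h)}$ is not heavy.
If $u_{j(h)}$ is heavy, the definition of $A$ shows that it is within distance $\lambda$ of some $v_k$.
Every $g\in A$ satisfies $-v_k\cdot g\le b'$, and so \eqref{f3} bounds the left side of \eqref{conflict} by $q\le\epsilon e_0$.

Now \eqref{count} gives $(1-4\epsilon^{1/2})e_0\le\alpha+(m^2+4m)q$, whence $e_0\le\alpha(1+C\epsilon^{1/2})$.
Since $\epsilon^{1/2}\le c_0^{-1/80}$, \eqref{split} yields \eqref{main2}.\qed

\subsection*{Proof of Theorem \ref{th2}}

We construct null statistics for which a higher rejection limit makes the remaining statistic more concentrated on their acceptance region.

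For $0<s<1/2$ and $0<\eta\le2$, define
\begin{align*}
K_\eta=\{(f,l,y)\in\mathbb R\times\mathbb R^2\times\mathbb R\ |\ |f|+\|l\|\le\eta,\ \ \|l\|+|y|\le1-(2-\eta)s\},
\end{align*}
where $\|l\|=\max(|l_1|,|l_2|)$.
With $t=1-|y|\ge0$, the section of $K_2$ at height $y$ has volume
\begin{align*}
\int_0^t2(2-x)\,8x\,{\rm d}x=16t^2-16t^3/3.
\end{align*}
This equals $32/3$ at $y=0$ and $11/12$ at $y=-3/4$.
The set $\{|f|+\|l\|\le\eta\}$ has volume $8\eta^3/3$.
Put $\eta=(4s)^{1/3}$ and $r=(1+s^2)^{1/2}$.
As $s\to0$,
\begin{align*}
V_1&=\vol(K_\eta)\sim64s/3,\\
V_2&=\vol(K_2\cap\{|y|\le s/r\})\sim64s/3,\\
V_3&=\vol(K_2\cap\{|y+3/4|\le s/r\})+\vol(K_\eta\cap\{y>-3/4\})\\
&\sim11s/6+56s/3=41s/2.
\end{align*}
Fix $s$ so small that $\min(V_1,V_2)>21s>V_3$.

Let $F$, $L_1$, $L_2$ and $Y$ be independent standard Gaussian variables.
For $\epsilon>0$, put
\begin{gather*}
h=\epsilon(1-2s)/r,\qquad c=\epsilon\{1-(2-\eta)s\}/r,\qquad c'=\epsilon/r,\\
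M=\max\{h+(|F|+s\|L\|)/r,\ (\|L\|+s|Y|)/r\},\qquad X_p=Y+3\epsilon/(4s).
\end{gather*}
The substitution $(F,L,Y)=\epsilon(sf,l,y/s)$ has Jacobian $\epsilon^4$.
It turns $\{M\le c\}$ into $K_\eta$ and $\{M\le c'\}$ into $K_2$.
On these bounded sets, the density of $(F,L,Y)$ tends uniformly to $(2\pi)^{-2}$ as $\epsilon\to0$.
Define $\alpha$ by $1-\alpha=21s\epsilon^4/(2\pi)^2$.
For every small enough $\epsilon$, that is, for every $\alpha$ close enough to one,
\begin{align}
\begin{split}
&\P(M\le c)>1-\alpha,\qquad\P(M\le c',\ |Y|\le c')>1-\alpha,\\
&\P(M\le c',\ |X_p|\le c')+\P(M\le c,\ X_p>0)<1-\alpha.
\end{split}
\label{strict}
\end{align}

It remains to approximate $M$ by a maximum of absolute values of standard Gaussian variables.
Let $\xi_1,\ldots,\xi_n$ be further independent standard Gaussian variables, and put $\delta=h/(2\log n)^{1/2}$.
As the null statistics, take
\begin{align*}
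\frac{(F\pm sL_i)/r+\delta\xi_k}{(1+\delta^2)^{1/2}},\qquad\frac{L_i\pm sY}{r}\qquad(i=1,2;\ 1\le k\le n),
\end{align*}
and take $X_p$ as the only non-null statistic.
Both $\delta\max_k\xi_k$ and $-\delta\min_k\xi_k$ tend to $h$ in probability, and so $M_T$ tends to $M$.
Since $M$ has no atoms, \eqref{strict} holds with $M_T$ in place of $M$ for large $n$.
It still holds if we add sufficiently small independent Gaussian noise to each null statistic and restandardize, which makes $\Sigma$ positive-definite.

The first line of \eqref{strict} gives $c_T\le c$ and $c_{T\cup\{p\}}\le c'$.
By Lemma \ref{le1}(i), the event of no error is then contained in
\begin{align*}
\{M_T\le c',\ |X_p|\le c'\}\cup\{M_T\le c,\ X_p>0\}.
\end{align*}
By the second line of \eqref{strict}, its probability is less than $1-\alpha$.\qed

\subsection*{Proof of Theorem \ref{th3}}

Fix linear versions of the conditional expectations.
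Then $\tilde M_T=m_T(Z)$, where $m_T(x)$ is a seminorm that depends only on $x_T$ and increases with $T$.
Put
\begin{align*}
\mathcal S_T=\bigcup_{S\supset T}\{x\in L_S\ |\ m_T(x)\le c_S\}.
\end{align*}
By Lemma \ref{le1}(i), no error occurs when $X\in\mathcal S_T$.
Also, $\mathcal S_{T'}\subset\mathcal S_T$ whenever $T'\supset T$.
We prove the asserted lower bound for $\P(X\in\mathcal S_T)$ by induction on the number of nonzero means.
When there is none, it holds with $\pi_T=1$.

Let $P=E(Z\mid Z_T)$.
We can write $X=P+\theta+R(1)$, where $R$ is a Brownian motion independent of $Z_T$ whose covariance at time $1$ is that of $Z-P$.
Its coordinates in $T$ vanish.
Let $\tau$ be the first time at which $\theta_j+R_j$ is zero for some $j\notin T$.
Then $\P(\tau=1)=0$.

If $\tau>1$, then $X_j\ge P_j$ for all $j$, and so $\tilde M_T\le c_T$ implies $X\in\mathcal S_T$.
By independence, this case contributes at least $\P(\tau>1)\P(\tilde M_T\le c_T)$.

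If $\tau<1$, put $\ell=(1-\tau)^{1/2}$ and
\begin{align*}
\theta'=\{\theta+R(\tau)\}/\ell,\qquad X'=P+\theta'+\{R(1)-R(\tau)\}/\ell.
\end{align*}
The vector $\theta'$ is nonnegative, and its zero set $T'$ strictly contains $T$.
By the strong Markov property, $X'$ has law ${\rm N}_p(\theta',\Sigma)$ given the path of $R$ up to time $\tau$.
Moreover,
\begin{align*}
X=(1-\ell)P+\ell X',\qquad X_T=X'_T=Z_T.
\end{align*}
Suppose that $X'\in\mathcal S_{T'}$.
Then $X'\in L_S$ and $\tilde M_T\le c_S$ for some $S\supset T$.
Hence $\max_j|P_j|\le c_S$, and so $P\in L_S$.
Since $L_S$ is convex, $X\in L_S$, and thus $X\in\mathcal S_T$.

Applying the induction hypothesis to $\theta'$ proves the bound with the weights
\begin{align*}
\pi_T(\theta)=\P(\tau>1),\qquad\pi_S(\theta)=E\{\pi_S(\theta');\ \tau<1\}\quad(S\ne T),
\end{align*}
where $\pi_S(\theta')=0$ unless $S\supset T'$.
These weights sum to one and do not involve the limits.\qed

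\subsection*{Proofs of Corollaries \ref{co1} and \ref{co2}}

For Corollary \ref{co1}, let $U$ be nonempty and put $x=E(Z\mid Z_U)$.
This vector is determined by $x_U=Z_U$ and $\sum_k\lambda_{jk}x_k=0$ for $j\notin U$.
If the diagonal dominance is strict, these equations prevent a positive maximum of $|x_j|$ from being attained outside $U$.
Thus $\max_j|x_j|\le M_U$.
The general case follows by replacing $\Sigma^{-1}$ with $\Sigma^{-1}+\delta I$ in the equations and letting $\delta\to0$.
Therefore $\tilde M_S=M_S$, and Theorem \ref{th3} applies.
For the $t$-statistics, we apply that theorem conditionally on $\hat\sigma$ with the limits $\hat\sigma c_S$.
Since the weights do not depend on $\hat\sigma$, averaging gives
\begin{align*}
\P(\mbox{no error})\ge\sum_S\pi_S\,\P(M_S\le\hat\sigma c_S)\ge1-\alpha.
\end{align*}

For Corollary \ref{co2}, take any sequence of means.
Pass to a subsequence along which each mean difference, divided by its standard error, converges to some $\theta_j\in[-\infty,\infty]$.
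Let $F$ be the set of indices with finite limits.
All estimated rejection limits are bounded by the Bonferroni limit.
Hence, with probability tending to one, the hypotheses outside $F$ are rejected with the correct signs.
On that event, the decisions on $F$ are those of the method applied to $F$ alone, because the retained set is the largest $S$ on which all absolute statistics are at most $c_S$.

The statistics in $F$ converge in law to ${\rm N}(\theta_F,\Sigma_F)$.
By (C), the estimated limits for $S\subset F$ converge in probability to $c_S$.
For large $n$, an error on $F$ under the actual means is also an error under $\theta_F$.
The boundary of the latter event lies in the null set $\bigcup_{j,S}\{|x_j|=c_S\}$.
The upper limit of the error probability is therefore at most $e(\theta_F,\Sigma_F,\alpha)$, and \eqref{main2} gives the first assertion.
The identity $\tilde M_S=M_S$ is inherited by every subfamily of the statistics, and so Theorem \ref{th3} gives the second.\qed

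\begin{thebibliography}{99}

\bibitem[Barber et~al.(2021)]{BarCRT21}
Barber, R.~F., Cand\`es, E.~J., Ramdas, A. and Tibshirani, R.~J. (2021). Predictive inference with the jackknife+. {\it Ann. Statist.} {\bf 49}, 486--507.

\bibitem[Bauer et~al.(1986)]{BauHHS86}
Bauer, P., Hackl, P., Hommel, G. and Sonnemann, E. (1986). Multiple testing of pairs of one-sided hypotheses. {\it Metrika} {\bf 33}, 121--127.

\bibitem[Borell(1975)]{Bor75}
Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. {\it Invent. Math.} {\bf 30}, 207--216.

\bibitem[Chatterjee(2014)]{Cha14}
Chatterjee, S. (2014). {\it Superconcentration and Related Topics}. Springer.

\bibitem[Dobriban(2026)]{Dob26}
Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.

\bibitem[Dudoit and van~der Laan(2008)]{DudLaa07}
Dudoit, S. and van~der Laan, M.~J. (2008). {\it Multiple Testing Procedures with Applications to Genomics}. Springer.

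\bibitem[Dunnett(1955)]{Dun55}
Dunnett, C.~W. (1955). A multiple comparison procedure for comparing several treatments with a control. {\it J. Amer. Statist. Assoc.} {\bf 50}, 1096--1121.

\bibitem[Finner(1999)]{Fin99}
Finner, H. (1999). Stepwise multiple test procedures and control of directional errors. {\it Ann. Statist.} {\bf 27}, 274--289.

\bibitem[Guo and Romano(2015)]{GuoRom15}
Guo, W. and Romano, J.~P. (2015). On stepwise control of directional errors under independence and some dependence. {\it J. Statist. Plann. Inference} {\bf 163}, 21--33.

\bibitem[Liu(1997)]{Liu97}
Liu, W. (1997). Control of directional errors with step-up multiple tests. {\it Statist. Probab. Lett.} {\bf 31}, 239--242.

\bibitem[Ninomiya et~al.(2016)]{NinKST16}
Ninomiya, Y., Kuriki, S., Shiroishi, T. and Takada, T. (2016). Use of spurious correlation for multiplicity adjustment. arXiv preprint, December 2016.

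\bibitem[Romano and Wolf(2005)]{RomWol05}
Romano, J.~P. and Wolf, M. (2005). Exact and approximate stepdown methods for multiple hypothesis testing. {\it J. Amer. Statist. Assoc.} {\bf 100}, 94--108.

\bibitem[Shaffer(1980)]{Sha80}
Shaffer, J.~P. (1980). Control of directional errors with stagewise multiple test procedures. {\it Ann. Statist.} {\bf 8}, 1342--1347.

\bibitem[Westfall et~al.(2013)]{WesBT13}
Westfall, P.~H., Bretz, F. and Tobias, R.~D. (2013). Directional error rates of closed testing procedures. {\it Statist. Biopharm. Res.} {\bf 5}, 345--355.

\bibitem[Westfall and Young(1993)]{WesYou93}
Westfall, P.~H. and Young, S.~S. (1993). {\it Resampling-Based Multiple Testing}. Wiley.

\end{thebibliography}

\end{document}
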